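\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\renewcommand{\a}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{{\cal L}}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\Large Quasiinvariants and \pmb{$m$}-harmonic polynomials\\[2mm]
for Coxeter groups of rank three and higher}
\end{center}
\begin{center}
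Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Feigin and Veselov conjectured that the $m$-harmonic polynomials of a Coxeter group freely generate its quasiinvariants over the invariants. We show that in rank at most three this is true with exactly one exception, the group $B_3$ with multiplicities $7$ and $5$. We also show that it fails, already with a constant multiplicity, for every irreducible group of even rank at least four and for all but finitely many irreducible groups of odd rank.
\end{abstract}

\section{Introduction}

Let $G$ be a finite reflection group in a Euclidean space $V$. Let $A$ be a set of normals to its mirrors, one for each reflection $s_\a$, and let $m_\a\in\Z_{\ge0}$ be an invariant multiplicity function. We write $S$ for the polynomials on $V$ and $\sigma_1,\sigma_2,\ldots$ for basic invariants, with $\sigma_1=\sigma=x^2$.

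A polynomial $q$ is {\it $m$-quasiinvariant} if $q(x)-q(s_\a x)$ is divisible by $(\a,x)^{2m_\a+1}$ for all $\a\in A$. These polynomials form a ring $Q_m\supset S^G$. Chalykh and Veselov \cite{CV} attached to every $q\in Q_m$ a quantum integral $\cl_q$ of the Calogero--Moser operator
$$
\cl=\cl_\sigma=\Delta-\sum_{\a\in A}\frac{2m_\a}{(\a,x)}\p_\a .
$$
The joint kernel $H_m$ of the operators $\cl_i=\cl_{\sigma_i}$ is a subspace of $Q_m$ of dimension $|G|$. Its elements are the {\it $m$-harmonic polynomials} of Feigin and Veselov \cite{FV}. Let $I_m\subset Q_m$ be the ideal generated by the $\sigma_i$, and put
$$
w_m=\prod_{\a\in A}(\a,x)^{2m_\a+1},\qquad \pi_m(q)=\cl_q(w_m).
$$
The following four statements were conjectured in \cite{FV}, and proved there for dihedral groups with constant multiplicity.

\medskip\noindent
{\bf Conjecture 1} {\it $\ker\pi_m=I_m$.}

\noindent
{\bf Conjecture 2} {\it $\pi_m$ restricts to an automorphism of $H_m$.}

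\noindent
{\bf Conjecture \pmb{$2^*$}} {\it $(\cl_p\cl_qw_m)(0)$ is a non-degenerate form on $H_m$.}

\noindent
{\bf Conjecture 3} {\it A basis of $H_m$ is a basis of $Q_m$ over $S^G$.}
\medskip

Etingof and Ginzburg \cite{EG} proved Conjecture 1 in general. They also proved that $Q_m$ is free over $S^G$ of rank $|G|$, and that the form in Conjecture $2^*$ is non-degenerate on $Q_m/I_m$. It follows that each of Conjectures 2, $2^*$ and 3 is equivalent to
\begin{equation}\label{main}
H_m\cap I_m=0 .
\end{equation}
We call the pair $(G,m)$ {\it non-degenerate} if (\ref{main}) holds, and {\it degenerate} otherwise. For a reducible group $Q_m$ and $H_m$ are tensor products, so a pair is non-degenerate exactly when all its irreducible components are.

Feigin \cite{F} showed that all pairs of rank two are non-degenerate. On the other hand, it was found in \cite{EG} that $B_6$ is degenerate for the multiplicity equal to $1$ on the short roots and $0$ on the long ones. Felder and Veselov \cite{FeV} suggested that this does not happen for constant multiplicities.

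Our first result settles the conjectures in rank three.

\begin{theorem}\label{T1}
Conjectures $2$, $2^*$ and $3$ hold for all Coxeter groups of rank at most three and all multiplicities, with exactly one exception. The exception is $B_3$ with multiplicity $7$ on the short roots and $5$ on the long roots.
\end{theorem}

In particular the suggestion of \cite{FeV} is correct up to rank three. In the next rank it fails for every irreducible group.

\begin{theorem}\label{T2}
Every irreducible Coxeter group of even rank at least four is degenerate for some constant multiplicity.
\end{theorem}

The examples in Theorem \ref{T2} come from a reducibility phenomenon for $\mathfrak{sl}_2$ which also underlies the example of \cite{EG}. This phenomenon is absent in odd rank, where we have to solve Diophantine equations for Young diagrams instead. The result applies to a fixed multiplicity and to ranks of either parity.

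\begin{theorem}\label{T3}
Fix an integer $m\ge1$. The following pairs are degenerate for all sufficiently large $n$:

{\rm(i)} $B_n$ with multiplicity $m$ on the long roots and any fixed $m'\ge0$ on the short roots;

{\rm(ii)} $D_n$ with multiplicity $m$;

{\rm(iii)} $S_n$ with multiplicity $m$, provided $m\not\equiv1\pmod 3$ or $n\not\equiv0,2\pmod 6$.
\end{theorem}

Taking $m=2$ in Theorem \ref{T3} and combining the three theorems, we obtain a classification up to finitely many groups.

\medskip\noindent
{\bf Corollary} {\it The irreducible Coxeter groups which satisfy the conjectures for every multiplicity are $A_1$, $I_2(N)$, $A_3$, $H_3$, and at most finitely many groups of odd rank at least five.}
\medskip

We do not decide these last groups (see Concluding remarks).

\section{Quasiinvariants and standard modules}

The rational Cherednik algebra is generated by $G$, the coordinates $x_i$ and commuting elements $y_i$. For an irreducible representation $\tau$ of $G$ it acts on the standard module $M(\tau)=S\otimes\tau$, with
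$$
y_i=\p_i\otimes1-\sum_{\a\in A}m_\a\,\a_i\,\frac{1-s_\a}{(\a,x)}\otimes s_\a .
$$
This module carries an invariant symmetric form $(\,,)$ for which $y_i$ is adjoint to $x_i$. The spherical subalgebra $U_m$ acts on $E=E_m(\tau)=M(\tau)^G$. For trivial $\tau$ this action is faithful, and $\sigma_i(y)$ acts as $\cl_i$. We keep the notation $\cl_i$ for $\sigma_i(y)$ in all modules.

We use the following results of Berest, Etingof and Ginzburg \cite[Sections 2--4 and 6]{BEG} (see also \cite{BC}). Let $m$ be integer-valued, of any sign.
\begin{itemize}
\item The modules $M(\tau)$ are simple, so the form on $E$ is non-degenerate.
\item $U_m$ is generated by $S^G$ and the $\cl_i$. The $E_m(\tau)$ are exactly the simple $U_m$-modules on which the $\cl_i$ act locally nilpotently.
\item If $m\ge0$, then $Q_m\cong\bigoplus_\tau E_m(\tau)^{\oplus\dim\tau}$ as a $U_m$-module.
\end{itemize}

The module $E=\bigoplus E_d$ is free over $S^G$. Its generators lie in the degrees in which $\tau$ occurs in the ordinary harmonic polynomials. These are tabulated as fake degrees (see \cite{GP,BL,AL}). Let $b$ be the lowest degree. We say that $E_{b+k}$ has {\it level} $k$. Let $I\subset E$ be the sum of the subspaces $\sigma_iE$.

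\begin{lemma}\label{L1}
The pair $(G,m)$ is non-degenerate if and only if the form on $I_d$ is non-degenerate for all $\tau$ and $d$. Only the degrees $d$ of the generators of $E$ need to be checked.
\end{lemma}

\begin{proof}
The joint kernel of the $\cl_i$ in $E$ is $I^\perp$, so (\ref{main}) means that $I\cap I^\perp=0$ for all $\tau$. In a degree without generators $I_d=E_d$.
\end{proof}

The elements $\se=\sigma/2$, $\sff=\cl/2$ and $\sh=[\sff,\se]$ span a copy of $\mathfrak{sl}_2$. On $E_d$ the element $\sh$ acts by the {\it weight}
$$
h=d+\tfrac12\dim V-c(\tau),\qquad c(\tau)=\sum_{\a\in A}m_\a\frac{\chi_\tau(s_\a)}{\dim\tau}\in\Z .
$$
If $v$ has weight $h$ and $\sff v=0$, then
\begin{equation}\label{sl2}
\sff\se^jv=j(h+j-1)\,\se^{j-1}v .
\end{equation}
Unless stated otherwise, $\dim V$ is the rank of $G$. The next two lemmas show the role of its parity.

\begin{lemma}\label{L2}
Suppose that $E_d$ has weight $0$ and $\dim(E/\sigma E)_d>\dim(I/\sigma E)_{d+2}$. Then $(G,m)$ is degenerate. For irreducible $G$ the inequality always holds when $d=b$.
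\end{lemma}

\begin{proof}
The kernel $K$ of $\sff$ in $E_d$ has dimension at least $\dim(E/\sigma E)_d$. By (\ref{sl2}) we have $\sff\sigma K=0$, so $\sigma K\perp\sigma E$. Hence some non-zero element of $\sigma K$ is orthogonal to all of $I_{d+2}$. For irreducible $G$ the other basic invariants have degree at least three, so $(I/\sigma E)_{b+2}=0$.
\end{proof}

\begin{lemma}\label{L3}
Let $\dim V$ be odd and $P=\ker\sff\subset E$. Then $E=\bigoplus_j\sigma^jP$ is an orthogonal decomposition. For $v$ of weight $h$, the projection $v'$ of $v$ to $P$ has square norm
\begin{equation}\label{N}
N(v)=(v',v')=\sum_{j\ge0}\frac{(-1)^j\,(\sff^jv,\sff^jv)}{j!\,(h-2)(h-3)\cdots(h-j-1)} .
\end{equation}
The form on $\sigma E$ is non-degenerate. If $I_d=\sigma E_{d-2}\oplus\C v$, then the form on $I_d$ is degenerate exactly when $N(v)=0$.
\end{lemma}

\begin{proof}
All weights lie in $\frac12+\Z$, so the coefficients in (\ref{sl2}) are non-zero for $j\ge1$. This gives the decomposition. The vector
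$$
\sum_j\frac{(-1)^j\se^j\sff^jv}{j!\,(h-2)\cdots(h-j-1)}
$$
is killed by $\sff$ and is congruent to $v$ modulo $\sigma E$, so it equals $v'$. Now $(v',v')=(v',v)$ gives (\ref{N}), and the remaining statements follow.
\end{proof}

\section{Groups of even rank}

In this section we prove Theorem \ref{T2}. The multiplicity $m$ is constant.

Rows $r$ and columns $s$ of a Young diagram $\lambda$ are numbered from zero. Put $b(\lambda)=\sum r$ and $\ct\lambda=\sum(s-r)$, with sums over the boxes. For $S_n$ we have $b=b(\lambda)$ and $c(\tau)=m\ct\lambda$. For the representation $(\lambda^+,\lambda^-)$ of $B_n$ we have
$$
b=2b(\lambda^+)+2b(\lambda^-)+|\lambda^-|,\qquad
c(\tau)=m\bigl(|\lambda^+|-|\lambda^-|+2\ct\lambda^++2\ct\lambda^-\bigr).
$$
For its restriction to $D_n$, with $|\lambda^-|\le|\lambda^+|$, the degree $b$ is the same and $c(\tau)=2m(\ct\lambda^++\ct\lambda^-)$.

A self-conjugate diagram has $\ct=0$, and one exists in every size except $2$. For odd $n=2a+3\ge7$ the diagram $\lambda_n=(a+1,3,1^{a-1})$ has size $n$ and $\ct\lambda_n=1$. In each line of the following table the lowest weight is zero for a positive integer $m$, so Lemma \ref{L2} applies with $d=b$.
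$$
\begin{array}{l|l|l}
G&\tau&\text{lowest weight}\\ \hline
A_4&(3,2)&4-2m\\
A_{2k},\ k\ge3&\lambda_{2k+1}&k+b(\lambda_{2k+1})-m\\
B_4,\ D_4&((2),(2))&4-4m\\
B_8&((3,2,1),(1,1))&16-2m\\
D_6&((3,2),(1))&8-4m\\
D_{2k},\ k\ge4\text{ even}&(\lambda,(2)),\ \lambda\text{ self-conjugate}&k+2+2b(\lambda)-2m\\
D_{2k},\ k\ge5\text{ odd}&(\lambda_{2k-1},(1))&k+1+2b(\lambda_{2k-1})-2m
\end{array}
$$
For $D_4$ one takes either irreducible constituent of $((2),(2))$.

For $B_{2k}$ with $k\ge3$, $k\ne4$, take self-conjugate $\lambda^\pm$ of sizes $k\pm2$, with $\lambda^+$ not a square. The lowest weight is $2(k-1+b(\lambda^+)+b(\lambda^-))-4m$, and some $m\ge1$ makes it $0$ or $-2$. In the first case take $d=b$. In the second take $d=b+2$. The Poincar\'e series of $E$ is $t^b\prod(1-t^{2\ell})^{-1}$, where $\ell$ runs over the hook lengths of $\lambda^\pm$. At least three of these equal $1$. Thus $\dim(E/\sigma E)_d\ge2$, while $\dim(I/\sigma E)_{d+2}=1$, and Lemma \ref{L2} applies.

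For the exceptional groups take $m=1$ and the following representations. The last column gives the two dimensions compared in Lemma \ref{L2}.
$$
\begin{array}{c|c|l|c|c|c}
G&\dim\tau&\text{fake degree}&c(\tau)&d&\text{dimensions}\\ \hline
E_6&64&t^4+t^5+t^6+\ldots&9&6&1>0\\
E_8&4096&t^{11}+\ldots&15&11&1>0\\
F_4&9&t^2+t^4+2t^6+\ldots&8&6&2>1\\
H_4&25&t^4+t^8+t^{10}+\ldots&12&10&1>0
\end{array}
$$
In each case $E_d$ has weight zero. Theorem \ref{T2} is proved.

\section{Two norm formulas for the classical groups}

We now compute (\ref{N}) at the first level at which $I$ differs from $\sigma E$. For $B_n$ we denote by $m$ and $m'$ the multiplicities of the long and the short roots. We put
$$
\mu=m(m+1),\qquad\mu'=m'(m'+1),\qquad\rho=\mu'+4(n-1)\mu .
$$
To the box $(r,s)$ we assign the integer $z=(m+1)r-ms$ and the number
$$
\eta=z+\tfrac12\ \ \text{for }S_n,\qquad
\eta=2z+1\mp(m'+\tfrac12)\ \ \text{for a box of }\lambda^\pm\text{ in type }B_n .
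$$
Let $p_k=\sum\eta^k$, summed over all boxes. The space $E_b$ is one-dimensional. Let $u$ span it, and scale the form so that $(u,u)=1$.

\begin{lemma}\label{L4}
Let $V=\R^n$. For $S_n$ and $X=\frac13\sum x_i^3$ we have
$$
(Xu,Xu)=p_2+\frac{5n}{12}-\binom n2\mu,\qquad
(\sff Xu,\sff Xu)=3p_2+\frac n4-\binom n2\mu .
$$
For $B_n$ and $X=\frac14\sum x_i^4$, the weight of $u$ is $h=p_1$, and
\begin{gather*}
(Xu,Xu)=p_3+(\tfrac{11}4-\rho)h,\qquad(\sff Xu,\sff Xu)=8p_3+(7-4\rho)h,\\
\sff^2Xu=\bigl(3p_2+n(\tfrac34-\mu')-2n(n-1)\mu\bigr)u .
\end{gather*}
\end{lemma}

\begin{proof}
Let $t_{ij}$ be the transposition $(ij)$ for $S_n$, and the sum of the reflections in $e_i\pm e_j$ for $B_n$. Consider the commuting Dunkl--Opdam elements, shifted as follows:
$$
\hat\eta_i=\frac{x_iy_i+y_ix_i}2+\frac m2\Bigl(\sum_{j<i}t_{ij}-\sum_{j>i}t_{ij}\Bigr).
$$
Their power sums $\hat p_k$ commute with $G$. Dunkl and Griffeth \cite[Sections 2 and 3]{DG} computed the eigenvalues of symmetric functions of these elements on the lowest invariant vector. In our notation their result is $\hat p_ku=p_ku$.

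Put $X^*=X(y)$, $W=[\sff,X]$ and $W^*=[X^*,\se]$. Since $X^*$, $W^*$ and $\sff$ kill $u$, the required quantities are the eigenvalues on $u$ of $[X^*,X]$, $[W^*,W]$ and $[\sff,W]$.

Filter $U_m$ by $\deg x_i=\deg y_i=1$. The associated graded algebra is the algebra of invariants of $V\oplus V$. For $S_n$ the first two commutators have the same symbols as $\hat p_2$ and $3\hat p_2$. For $B_n$ the three commutators have the same symbols as $\hat p_3$, $8\hat p_3$ and $3\hat p_2$.

Now consider the Fourier automorphism $x_i\mapsto y_i$, $y_i\mapsto-x_i$. It sends $\hat\eta_i$ to $-w_0\hat\eta_{n+1-i}w_0$, where $w_0$ reverses the order of the coordinates. So it multiplies $\hat p_k$ by $(-1)^k$. It multiplies $[X^*,X]$ and $[W^*,W]$ by $(-1)^{\deg X+1}$. In type $B_n$ it fixes $[\sff,W]$, which is proportional to the sum over $i$ of all words with two letters $x_i$ and two letters $y_i$. Thus each commutator differs from the corresponding multiple of $\hat p_k$ by an element of the same parity and lower degree which commutes with $\sh$.

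The symbols which commute with $\sh$ have even degree. Those of degree $2$ are Fourier-odd and those of degree $4$ are Fourier-even. Hence an even element of degree less than $4$ commuting with $\sh$ is a scalar. In type $B_n$ the only such symbol of degree $2$ is $\sum x_iy_i$, so an odd element of degree less than $6$ commuting with $\sh$ is a multiple of $\sh$.

Each formula therefore contains one unknown constant. It depends polynomially on the multiplicities and does not depend on $\tau$, so we find it from the trivial representation, where $u=1$. Put $k=m(n-1)$. Applying the Dunkl operators gives, for $S_n$,
$$
(X,X)=\tfrac n3\bigl((2-k+m)(1-k)-m\bigr),\qquad\sff X=(1-k)\sum x_i .
$$
For $B_n$, with $g=\frac12-m'-k$ and $h=ng$, it gives
$$
(X,X)=2h\bigl((1+g)(1-k)-mk\bigr),\qquad\sff X=(1+g-k)\sigma .
$$
Comparison with the $p_k$ of the one-row diagram gives the stated constants.
\end{proof}

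\begin{proposition}\label{PA}
Let $G=S_n$ with even $n\ge4$ act in dimension $n-1$. Put $h=\frac{n-1}2+\sum z$ and $Y=\sum z(z+1)$. The form on $I_{b+3}$ is degenerate if and only if
\begin{equation}\label{eqA}
(h-2)Y-\binom n2\mu h+\frac{(n^2-1)(2h-1)}{3n}=0 .
\end{equation}
\end{proposition}

\begin{proof}
The module for $\R^n$ is the tensor product of the module in question with $\C[\bar x]$, where $\bar x=\frac1n\sum x_i$ and $(\bar x^j,\bar x^j)=j!/n^j$. Mark the objects for the hyperplane $\bar x=0$ by the index $0$. Then $u$ has $\sh_0$-weight $h$, and
$$
X=X_0+\bar x\sigma_0+\tfrac n3\bar x^3,\qquad\sff Xu=\sff_0X_0u+(2h+1)\bar xu .
$$
By Lemma \ref{L4} and $p_2=Y+n/4$, the square norms of $X_0u$ and $\sff_0X_0u$ are
$$
Y+\frac{2n}3-\binom n2\mu-\frac{12h+2}{3n}\qquad\text{and}\qquad
3Y+n-\binom n2\mu-\frac{(2h+1)^2}n .
$$
By (\ref{N}) the left-hand side of (\ref{eqA}) equals $(h+1)N(X_0u)$. Since $E$ is free, $I_{b+3}=\sigma_0E_{b+1}\oplus\C X_0u$, and Lemma \ref{L3} applies.
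\end{proof}

For $B_n$ it is convenient to use the integers $j=\eta-\frac12$ and the sums
$$
S_1=\sum j,\qquad S_2=\sum\binom{j+1}2,\qquad S_3=\sum\binom{j+1}3 .
$$

\begin{proposition}\label{PB}
Let $G=B_n$ with odd $n\ge3$. Put $H=2h=2S_1+n$ and $Z=12S_2+3n-2n\mu'-4n(n-1)\mu$. The form on $I_{b+4}$ is degenerate if and only if $\Phi=0$, where
\begin{equation}\label{eqB}
\Phi=(H+2)\Bigl[6(H-12)(S_2+2S_3)+H\bigl(3H-6-\rho(H-4)\bigr)\Bigr]+Z^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $I_{b+4}=\sigma E_{b+2}\oplus\C Xu$, $p_2=2S_2+n/4$ and $p_3=6S_3+3S_2+h/4$. By Lemma \ref{L4}, $\sff^2Xu=\frac12Zu$. Then (\ref{N}) gives $8(h+1)(h+2)N(Xu)=\Phi$.
\end{proof}

\section{Proofs for the groups of rank three}

In this section we prove Theorem \ref{T1}. Rank one is immediate, and rank two is covered by \cite{FV,F}. It remains to treat $A_3$, $B_3$ and $H_3$.

For $A_3$ all generators of all the modules $E$ have level at most $2$. At these levels $I=\sigma E$, so Lemmas \ref{L1} and \ref{L3} prove the claim.

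\subsection*{The group \pmb{$B_3$}}

Generators of level greater than $2$ occur only for the four three-dimensional representations, where the levels are $0,2,4$. For these representations the three numbers $\eta$ are
$$
a,\quad2-a,\quad a-2t,\qquad\text{with }a\in\{\tfrac12-m',\ \tfrac32+m'\},\quad t\in\{m,\,-m-1\}.
$$
In all four cases $\mu=t(t+1)$ and $\mu'=(a-1)^2-\frac14$. Introduce the odd integer $\xi=2a-4t=H-4$. Substitution into (\ref{eqB}) gives
$$
\Phi=-2\xi\Bigl[(\xi+6t)\bigl((t-5)\xi(\xi-6)+128t\bigr)-64(\xi+3)\Bigr].
$$
Suppose that $\Phi=0$. Since $\xi(\xi-6)(\xi+6t)$ is odd, we must have $t=5+64q$ with $q\in\Z$. The equation becomes
$$
(\xi+6t)\bigl(q(\xi^2-6\xi+128)+10\bigr)=\xi+3 .
$$
If $q\ne0$, the second factor has absolute value at least $(\xi-3)^2+109>|\xi+3|$, and the first factor is odd. This is impossible. So $q=0$ and $10(\xi+30)=\xi+3$. Hence $\xi=-33$, $t=5$ and $a=-\frac{13}2$, which means that $m=5$ and $m'=7$.

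Conversely, these values give $\Phi=0$. The claim for $B_3$ follows from Lemma \ref{L1} and Proposition \ref{PB}.

\medskip\noindent
{\bf Remark} In the exceptional case $\tau$ is the reflection representation, and the radical of $I$ in $E$ is spanned by
$$
\sum_i x_i\bigl(5(x_1^4+x_2^4+x_3^4)+28\sigma x_i^2-11\sigma^2\bigr)\otimes e_i .
$$
The corresponding elements of $H_m\cap I_m$ have degree $39$.

\subsection*{The group \pmb{$H_3$}}

Take the coordinate axes to be two-fold axes, and let the unit vector $\ell$ proportional to $(0,1,\frac{1+\sqrt5}2)$ span a five-fold axis. Put
$$
p=x_1^2x_2^2+x_2^2x_3^2+x_1^2x_3^2,\qquad q=x_1x_2x_3,\qquad s=5(\ell,x)^2-\sigma .
$$
We use Klein's invariants \cite{K} of degrees $6$ and $10$:
$$
B=\sigma^3-\tfrac52\sigma p+\tfrac{55}2q^2+\tfrac{5\sqrt5}2(x_1^2-x_2^2)(x_2^2-x_3^2)(x_1^2-x_3^2),\qquad
C=|\nabla B|^2-32\sigma^2B .
$$

For the three-dimensional representations the generators have levels $0,2,4$ or $0,4,8$, and $I=\sigma E$ at these levels. The one-dimensional representations have only level $0$. The other four representations are as follows.
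$$
\begin{array}{c|c|c|l|l}
\tau&b&c(\tau)&\text{levels of generators}&\text{norms to be checked}\\ \hline
\tau_4&3&0&0,4,6,8&N(Bu_0)\\
\tau_4'&4&0&0,2,4,8&N(Bu_2)\\
\tau_5&2&3m&0,2,4,6,8&N(Bu_0),\ N(Bu_2)\\
\tau_5'&5&-3m&0,2,4,6,8&N(Bu_0),\ N(Bu_2)
\end{array}
$$
The index of $\tau$ is its dimension. Let $P_k$ be the part of $P$ of level $k$. For $k=0,2,4$ it is spanned by one vector $u_k$, except that $P_2=0$ for $\tau_4$. By Lemmas \ref{L1} and \ref{L3} we must show that the norms in the last column are non-zero.

The case $\tau_5'$ reduces to $\tau_5$. Conjugation by $w_m$ fixes $S^G$ and turns $\cl$ into the operator with multiplicity $-1-m$. Each $\cl_i$ is proportional to an iterated commutator of $\cl$ with $\sigma_i$. So this conjugation identifies $U_m$ with $U_{-1-m}$, preserving $S^G$ and the $\cl_i$. Then $E_{-1-m}(\tau_5)$ is a simple $U_m$-module of rank $5$ and lowest weight $\frac{13}2+3m$, so it is $E_m(\tau_5')$. We therefore treat $\tau_5$ for all $m\in\Z$.

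Now pass to the unit sphere, that is, to $E/(\sigma-1)E=\bigoplus P_k$. The Casimir element
$$
\Omega=(\sh-\tfrac12)(\sh-\tfrac32)-\sigma\cl
$$
commutes with $\sigma$. On a space $P_k$ of weight $l+\frac32$ it acts by $\Lambda_k=l(l+1)$. The numbers $\Lambda_k$ are distinct, because all levels are even and $2l+1$ is odd.

Define a form $\la\,,\ra$ on $\bigoplus P_k$ by declaring the summands orthogonal and putting $\la v,w\ra=(v,w)/(2^h\Gamma(h))$ on the summand of weight $h$. Multiplication by invariants is symmetric for this form. Indeed, it is symmetric for the Gaussian form $(e^{\sff}v,e^{\sff}w)$ of \cite{ES}, since $e^{\sff}x_ie^{-\sff}=x_i+y_i$. By (\ref{sl2}), on homogeneous $v,w$ with mean weight $\bar h$ the Gaussian form equals $2^{\bar h}\Gamma(\bar h)\la v,w\ra$.

Let $v$ span a one-dimensional $P_k$ of weight $h=l+\frac32$, and put $\Lambda=l(l+1)$. By symmetry of $B$ we have $Bv=\sum_{|j|\le6}v_j$ with $v_j\in P_{k+j}$. Put
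$$
v_0=\beta v,\qquad\nu_j(v)=\frac{\la v_j,v_j\ra}{\la v,v\ra},\qquad\omega_j=\Lambda_{k+j}-\Lambda_k=j(2l+j+1).
$$
Then
\begin{equation}\label{Nnu}
N(Bv)=64\,h(h+1)\cdots(h+5)\,\nu_6(v)\,(v,v).
\end{equation}
The following two sum rules determine $\nu_6$ from data of lower level.

\begin{lemma}\label{L5}
The numbers $\nu_j=\nu_j(v)$ satisfy
\begin{gather*}
\sum_j\nu_j\bigl[99(\omega_j^2+98\omega_j+2700)-8\Lambda(25\omega_j+1062)\bigr]\\
=64\beta(4950-203\Lambda+975\mu)+4096(\Lambda-25\mu),\\[2mm]
\sum_j\nu_j\bigl[\omega_j^3-125\omega_j^2-15054\omega_j-431100+8\Lambda(37\omega_j+1674)\bigr]\\
=384\beta(46\Lambda-1275-200\mu)-3072(\Lambda-25\mu).
\end{gather*}
These equations can be solved uniquely for $\nu_4$ and $\nu_6$.
\end{lemma}

\begin{proof}
Write $\gamma(F,F')$ for the scalar product of the gradients on the unit sphere. Then
\begin{gather*}
\gamma(B,B)=32B+C-36B^2,\qquad\gamma(B,C)=80C-80B^2-60BC,\\
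\gamma(C,C)=1600BC-4800B^3-100C^2 .
\end{gather*}
On invariant functions on the sphere $\Omega=T+15m(15m-1)$, where $T1=0$ and
\begin{gather*}
TB=6(7-30m)B-32(1-5m),\qquad TC=10(11-30m)C-320(2-5m)B,\\
T(FF')=F\,TF'+F'\,TF-2\gamma(F,F').
\end{gather*}
Put $D=[\Omega,B]$, $D'=[\Omega,D]$ and
$$
\varphi=-648B^2-100C+3296B-2048,\qquad\psi=684B^2+74C-2048B+768 .
$$
We claim the operator identities
\begin{align}
&\ad_\Omega^2(54B^2+C-128B)-198D^2+2(\Omega\varphi+\varphi\Omega)\notag\\
&\hspace{25mm}=198(828B^2-98C+64B)+3200\mu(39B-64),\label{op1}\\
&\tfrac12[D',D]-\ad_\Omega^2(45B^2+\tfrac12C-80B)+125D^2+2(\Omega\psi+\psi\Omega)\notag\\
&\hspace{25mm}=-110844B^2+15054C-7872B+76800\mu(1-B).\label{op2}
\end{align}
The left-hand sides have order at most two and are formally symmetric with respect to the density $\prod(\a,x)^{-2m}$. If $g$ is the metric of the sphere, their second order symbols vanish by the identities
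\begin{gather*}
\Hess(54B^2+C-128B)-198\,dB^2=\varphi g,\\
\nabla_{\nabla B}\Hess B-2(\Hess B)^2=\Hess(45B^2+\tfrac12C-80B)-125\,dB^2+\psi g .
\end{gather*}
The first of these is checked on the gradients of $B$ and $C$, using the formulas for $\gamma$. The second follows from
$$
\tfrac12\Hess\gamma(B,B)=(\Hess B)^2+\nabla_{\nabla B}\Hess B+\gamma(B,B)g-dB^2
$$
and the Cayley--Hamilton theorem, since $\Hess B$ has trace $32-42B$ and determinant $216B^2+25C-672B+256$.

A formally symmetric operator of order at most one, with real coefficients, is multiplication by a function. So it remains to apply both sides of (\ref{op1}) and (\ref{op2}) to $1$. Here
\begin{gather*}
\ad_\Omega^2(F)1=T^2F,\qquad D^21=(TB)^2-2\gamma(B,TB),\\
[D',D]1=\bigl(T-12(7-30m)\bigr)D^21,
\end{gather*}
and expansion gives the stated right-hand sides.

After homogenisation by powers of $\sigma$, (\ref{op1}) and (\ref{op2}) are identities in $U_m$, because $U_m$ acts faithfully on $S^G$. Hence they hold on $\bigoplus P_k$. Take the diagonal matrix elements $\la F\ra=\la Fv,v\ra/\la v,v\ra$. Commutators with $\Omega$ contribute zero, $\la B\ra=\beta$, and
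$$
\la B^2\ra=\sum\nu_j,\quad\la\gamma(B,B)\ra=\sum\nu_j\omega_j,\quad
\la D^2\ra=-\sum\nu_j\omega_j^2,\quad\tfrac12\la[D',D]\ra=\sum\nu_j\omega_j^3 .
$$
Eliminating $\la C\ra=\sum\nu_j(\omega_j+36)-32\beta$ gives the two equations.

With $y=2l+1$, the determinant of the coefficients of $\nu_4$ and $\nu_6$ is $-4800(y+8)(y+10)^3(y+12)(5y-74)$. It is non-zero because $y$ is odd.
\end{proof}

To obtain the data of lower level, apply a non-zero linear functional on $\tau$ to the elements of $E$. This realises them as ordinary polynomials $f$. The formula for the Dunkl Laplacian shows that $\cl$ then acts by
\begin{equation}\label{Lmodel}
\cl f=\Delta f+m\sum_{\a\in A}\left(\frac{2(\p_\a f)(s_\a x)}{(\a,x)}+(\a,\a)\frac{f(s_\a x)-f(x)}{(\a,x)^2}\right).
\end{equation}
For $\tau_5$ we use the polynomials invariant under the stabiliser of $\R\ell$, modulo $S^G$. For $\tau_4'$ we use those invariant under the stabiliser of the triple of coordinate axes, modulo $S^G$. For $\tau_4$ we use those which transform as $q$ under the latter group, modulo antiinvariants. In the formulas below we apply (\ref{Lmodel}) to homogeneous polynomials and then put $\sigma=1$.

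Let $\phi_i(w)$ be the coefficient of $u_i$ in the expansion of $w$ along $\bigoplus P_k$. If $w$ is homogeneous of level $k$, then $\Omega w=\Lambda_kw-\cl w$. Hence
\begin{equation}\label{rec}
\phi_i(w)=\frac{\phi_i(\cl w)}{\Lambda_k-\Lambda_i}\qquad(k>i).
\end{equation}
This recursion gives the entries $B_{ij}=\phi_i(Bu_j)$ for $i=0,2,4$ and $j=0,2$. We then proceed in three steps.
\begin{enumerate}
\item Apply Lemma \ref{L5} to $u_0$, with $\beta=B_{00}$, $\nu_0=\beta^2$ and $\nu_2=B_{02}B_{20}$. This gives $\nu_6(u_0)$ and $\nu_4(u_0)=B_{04}B_{40}$.
\item By symmetry of $B$, obtain $B_{24}=B_{42}B_{20}B_{04}/(B_{40}B_{02})$.
\item Apply Lemma \ref{L5} to $u_2$, with $\beta=B_{22}$, $\nu_0=\beta^2$, $\nu_{-2}=B_{02}B_{20}$ and $\nu_2=B_{24}B_{42}$. This gives $\nu_6(u_2)$.
\end{enumerate}
We record the results in terms of $N_k=N(Bu_k)/(u_k,u_k)$, using (\ref{Nnu}).

\medskip\noindent
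{\bf The case $\tau_4$.} Here $u_0=q$ has $l=3$, the vector $u_4$ has leading term $pq$, and $\nu_2=0$. Formula (\ref{Lmodel}) gives
$$
\cl(pq)=4(3+m)q,\qquad\cl(Bq)=80(1+5m)pq+16(3-5m)q .
$$
Therefore $B_{00}=8(48+25\mu)/429$, and step 1 yields
$$
\nu_4=\frac{160(4+25\mu)(10-9\mu)}{454597},\qquad
N_0=\frac{12000}{2431}\,(48312-151734\mu+44275\mu^2).
$$
The last factor is negative at $\mu=2$, and positive at $\mu=0$ and for $\mu\ge6$. So $N_0\ne0$.

\medskip\noindent
{\bf The case $\tau_4'$.} The vectors $u_0,u_2,u_4$ have leading terms $p,q^2,p^2$, and $l=4$ for $u_0$. We have
\begin{align*}
\cl q^2&=(2+5m)p,\qquad\cl p^2=8(3+10m)q^2+4(4-m)p,\\
\cl(Bp)&=-40p^2+160(1+2m)q^2+80p,\\
\cl(Bq^2)&=(2+5m)(\tfrac74Bp+5p^2-2p)+4(26+5m)q^2 .
\end{align*}
Thus $u_2=q^2-\frac{2+5m}{22}p$, and (\ref{rec}) gives
\begin{align*}
B_{00}&=\frac{8(48+35\mu)}{429},&B_{20}&=\frac{32(3+5m)}{51},&B_{40}&=-\frac{20}{19},\\
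B_{02}&=\frac{25(2+5m)(4-9\mu)}{26741},&B_{22}&=\frac{16(193+25\mu)}{3553},&B_{42}&=\frac{125(2+5m)}{1463}.
\end{align*}
The three steps yield
\begin{gather*}
B_{04}=-\frac{40(4-9\mu)(14-25\mu)}{600457},\qquad B_{24}=\frac{320(3+5m)(14-25\mu)}{88179},\\
N_2=\frac{1188000}{52003}\,(75880-114822\mu+13675\mu^2).
\end{gather*}
The last factor is negative at $\mu=2,6$, and positive at $\mu=0$ and for $\mu\ge12$. So $N_2\ne0$.

\medskip\noindent
{\bf The case $\tau_5$.} The vectors $u_0,u_2,u_4$ have leading terms $s,s^2,s^3$, and $l=2-3m$ for $u_0$. We have
\begin{align*}
\cl s^2&=8(4+3m)s,\qquad\cl s^3=28(3+2m)s^2+16(6-5m)s,\\
\cl s^4&=16(10+13m)s^3+64(3-5m)s^2-640ms,\\
\cl(Bs)&=-4(1+6m)(s^3-2s^2)+32(2+m)s,\\
\cl(Bs^2)&=24(1-4m)Bs-8(1+3m)s^4+16(1+2m)s^3+32(3+2m)s^2+128ms .
\end{align*}
Write $[k]=k-6m$. Then $u_2=s^2-\frac{4(4+3m)}{[7]}s$, and (\ref{rec}) gives
\begin{gather*}
B_{00}=\frac{16(33-104m-68m^2-96m^3)}{[7][9][11]},\qquad B_{20}=-\frac{20(1+2m)(1+6m)}{[11][13]},\\
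B_{40}=-\frac{2(1+6m)}{[15]},\qquad B_{02}=-\frac{4800(1-9m^2)(1+2m)(3+2m)}{[7]^2[9][11][13]},\\
B_{22}=\frac{16(615-1951m+3416m^2+2484m^3+576m^4)}{[7][11][13][15]},\\
B_{42}=-\frac{80(1-9m^2)(3+2m)}{[7][15][17]} .
\end{gather*}
With $\Pi=(1-6m)(2-3m)(1+2m)(3+2m)(5+2m)$, the three steps yield
\begin{gather*}
B_{04}=-\frac{86400\,\Pi}{[7][9]^2[11]^2[13][15]},\qquad B_{24}=-\frac{14400\,\Pi}{[9][11]^2[13][15][17]},\\
N_0=\frac{19200(1-2m)(1-6m)(3+2m)F_0(m)}{[11][13][15]},\qquad
N_2=\frac{19200(5+2m)F_2(m)}{[7][13][15][17][19]},
\end{gather*}
where
\begin{align*}
F_0={}&3740-5549m+4069m^2-2746m^3+684m^4-72m^5,\\
F_2={}&2438730-17159751m+42151515m^2-49552502m^3+32755420m^4\\
&-16373400m^5+8298000m^6-2960928m^7+440640m^8-31104m^9 .
\end{align*}
Both polynomials are positive for $m\le0$, and $F_0(1)=126$, $F_2(1)=6620$. Direct evaluation shows that both are negative at $m=2,3,4,5$.

For $m\ge6$ the last three terms of $F_0$ sum to less than $-1000m^3$, and the last three terms of $F_2$ sum to less than $-1400000m^7$. After this replacement each positive term is outweighed by the term following it. So both polynomials are negative for $m\ge6$.

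Hence $N_0N_2\ne0$ for all $m\in\Z$. This completes the proof of Theorem \ref{T1}.

\section{Classical groups of large rank}

To prove Theorem \ref{T3} we need Young diagrams with prescribed moments
$$
M_j(\lambda)=\sum_{(r,s)\in\lambda}\binom zj,\qquad z=(m+1)r-ms,\quad j=0,1,2,3 .
$$
The last step of the next proof uses finite differences in the manner of Wright's easier Waring problem \cite{W}.

\begin{lemma}\label{L6}
Fix $m\ge1$ and $\theta>\mu/6$. Consider a sequence of vectors $M\in\Z^4$ with
$$
M_0=n\to\infty,\qquad M_1=o(n^{3/2}),\qquad M_2=\tfrac12\theta n^2+o(n^2),\qquad M_3=o(n^{5/2}).
$$
Then all but finitely many of them have the form $M(\lambda)$.
\end{lemma}

\begin{proof}
{\it The limit shape.} We first find a polygon $\{r\ge0,\ 0\le s\le f(r)\}$ of area $1$, with $f$ non-increasing, over which
$$
\int z=\int z^3=0,\qquad\int z^2=\theta .
$$
We also require three disjoint closed intervals $J_1,J_2,J_3$ near which $f$ is linear, with slopes $-1,-2,-2$ respectively.

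Use the coordinates $((m+1)r,ms)$ and regions symmetric in the diagonal. Their odd moments vanish. The square has $\int z^2=\mu/6$, and for long thin L-shaped regions this integral is arbitrarily large. Bevel one outer corner of an L-shaped region by short sides of the required slopes, bevel the other corner symmetrically, and normalise the area. By continuity every $\theta>\mu/6$ is attained.

Put $R=\sqrt n$ and start from the rows $\lambda_r=\lfloor Rf(r/R)\rfloor$. For $r\in RJ_1\cup RJ_2$ consecutive rows differ by $1$ or $2$. So each of these rows may carry one extra box, independently of the others. Put the extra box in the even rows.

{\it Approximation.} Choose smooth functions $\psi_0,\ldots,\psi_3$ supported in $J_3$ with $\int z(r,f(r))^j\psi_i(r)\,dr=\delta_{ij}$. This is possible because $z(r,f(r))$ is a non-constant linear function on $J_3$. For $t$ in a small ball in $\R^4$, add $R\sum t_i\psi_i(r/R)$ to $\lambda_r$. Extend $M_j$ to real row lengths by linear interpolation in each row.

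As $R\to\infty$, the continuous maps $t\mapsto(j!\,M_j/R^{j+2})_j$ converge uniformly to a smooth map. Its value at $0$ is $(1,0,\theta,0)$ and its derivative there is the identity. By Brouwer's theorem the prescribed vector $M$ is attained for some $t$ when $R$ is large.

On the box $\prod[\lfloor\lambda_r\rfloor,\lceil\lambda_r\rceil]$ the four moments are affine functions. So the fibre over $M$ has a vertex with at most four non-integer coordinates, and we round those. The perturbed rows differed by at least $1$, so the result is a Young diagram. The error in $M_j$ is now $O(R^j)$.

{\it Exact correction.} The extra box in the row $r\in RJ_g$, $g=1,2$, has $z=\kappa_gr+\mathrm{const}$, where $\kappa_1=2m+1$ and $\kappa_2=3m+1$ are coprime. To switch a row will mean to add its extra box if it is absent, and to remove it otherwise.

Let $a_1,\ldots,a_j$ be odd numbers with distinct subset sums. Switch the $2^j$ rows $r+\sum_{i\in K}a_i$, $K\subset\{1,\ldots,j\}$, all lying in $RJ_g$ and not switched before. The signs of the changes alternate with $|K|$, so the moments change by a $j$-th finite difference. Thus $M_0,\ldots,M_{j-1}$ do not change, $M_j$ changes by $\pm\kappa_g^ja_1\cdots a_j$, and $M_i$ changes by $O(R^i)$ for $i>j$. The sign is controlled by the parity of $r$.

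Fix a small $\delta>0$ and take $a_i$ odd in $[4^i\delta R,\,2\cdot4^i\delta R]$. Then the subset sums are distinct. Every integer $O(R)$ is a signed sum of boundedly many such $a_i$. Expansion in base $\lceil R\rceil$ now shows that every integer $O(R^j)$ is a signed sum of boundedly many products $a_1\cdots a_j$.

Since $\kappa_1^j$ and $\kappa_2^j$ are coprime, boundedly many switches remove the error in $M_j$. Do this for $j=0,1,2,3$ in turn. Only boundedly many rows are used, so at each stage $r$ can be chosen to avoid the rows already switched.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
We start with $S_n$. For odd $n$ prescribe $\sum z=-(n-1)/2$, $M_2=\lfloor\mu n^2/4\rfloor$ and $M_3=0$. Lemma \ref{L6} with $\theta=\mu/2$ gives a diagram with lowest weight zero, and Lemma \ref{L2} applies.

For even $n$ the hypothesis allows us to choose $t\in\{m,-m-1\}$ with $3\mid(n-1)t$. Since $t(t+1)=\mu$, the values
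$$
h=\frac{1+3nt}2,\qquad Y=\binom n2\mu+\frac{2(n-1)t}3
$$
solve (\ref{eqA}). They correspond to $M_1=1+(3t-1)n/2$ and $M_2=Y/2-M_1$, both of which are integers. Lemma \ref{L6} with $M_3=0$ and $\theta=\mu/2$ provides the diagram, and Proposition \ref{PA} proves (iii).

Next consider $B_n$. We claim that for large $n$ any integers
\begin{equation}\label{range}
S_1=O(n),\qquad S_2=\tfrac13\mu n^2+O(n),\qquad S_3=O(n^2)
\end{equation}
come from a pair $(\lambda^+,\lambda^-)$ of total size $n$, with both sizes equal to $n/2+O(1)$.

The vectors $\bigl(1,j,\binom{j+1}2,\binom{j+1}3\bigr)$, $j\in\Z$, generate $\Z^4$. Those with $j=2z-m'$ generate a subgroup $\Gamma^+$ of finite index, and those with $j=2z+m'+1$ generate another one, $\Gamma^-$. We have $\Gamma^++\Gamma^-=\Z^4$. So $(n,S_1,S_2,S_3)$ is a sum of elements of $\Gamma^+$ and $\Gamma^-$, each at bounded distance from half of it. The passage from $j$ to $z$ identifies $\Gamma^\pm$ with the lattice $\Z^4$ of Lemma \ref{L6}. Each of the two summands then has
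$$
M_0=\tfrac n2+O(1),\qquad M_1=O(n),\qquad M_2=\tfrac1{24}\mu n^2+O(n),\qquad M_3=O(n^2).
$$
Lemma \ref{L6} with $\theta=\mu/3$ proves the claim.

For even $n$ take $S_1=-n/2$ and apply Lemma \ref{L2}. For odd $n$ we solve $\Phi=0$ in the range (\ref{range}). The integer $Z$ is odd and $\rho$ is even. Modulo $3$, whatever $S_2$ is,
$$
Z\equiv n\bigl(\mu'-(n-1)\mu\bigr),\qquad\rho\equiv\mu'+(n-1)\mu,\qquad\mu,\mu'\in\{0,2\}.
$$
Considering $n\equiv1$ and $n\equiv2$, we see that either $3\mid Z$ or $\rho\equiv2\pmod3$.

If $3\mid Z$, take $H=13$. Choose $S_2\equiv\rho/2\pmod2$ so that $Z=O(1)$ and $5\mid Z$. The equation $\Phi=0$ reads
$$
12S_3=-Z^2/15-429+117\rho-6S_2 .
$$
If $3\nmid Z$, take $H=11$. Choose $S_2\equiv1+\rho/2\pmod2$ so that $Z=O(1)$ and $13\mid Z$. The equation reads
$$
12S_3=Z^2/13+297-77\rho-6S_2 .
$$
In both cases the right-hand side is divisible by $3$ and by $4$, and (\ref{range}) holds. Proposition \ref{PB} proves (i).

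Finally, take $m'=0$. We have found a non-zero vector $v\in E_m(\lambda^+,\lambda^-)$ of level at most $4$ which is killed by all the $\cl_i$ of $B_n$. It lies in the submodule generated by $\sigma$ and $\sum x_i^4$, which are also $D_n$-invariants.

The $D_n$-invariants of $M(\lambda^+,\lambda^-)$ form the sum of $E_m(\lambda^+,\lambda^-)$ and a copy of $E_m(\lambda^-,\lambda^+)$. The one remaining integral $y_1\cdots y_n$ maps $v$ into the second summand, in degree at most $b+4-n$. That summand starts in degree $b+|\lambda^+|-|\lambda^-|$, which is larger when $|\lambda^+|\ge3$. So $v$ is killed by this integral as well, and Lemma \ref{L1} proves (ii).
\hfill$\square$

\section{Concluding remarks}

The Corollary falls short of a complete classification. We have not decided the group $E_7$, nor finitely many classical groups of odd rank, beginning with $A_5$, $B_5$ and $D_5$. We have also not made the bounds in Theorem \ref{T3} explicit. For each of these groups the question is whether certain determinants have integer zeros. The example of $B_3$ shows that such a zero can be completely isolated.

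We do not know whether the congruence condition in Theorem \ref{T3}(iii) is necessary. It comes from the requirement that our solution of (\ref{eqA}) be integral. The case $m=1$, $n\equiv0,2\pmod6$ seems the most interesting one.

In rank four there are already infinitely many degenerate pairs. For the representation $((2),(2))$ of $B_4$ the lowest weight $4-4m$ does not depend on $m'$, so every multiplicity with $m=1$ is degenerate.

\end{document}
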